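# The fixed points of the computable Friedman–Stanley jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemens, Coskey and Krakoff proved that the computable Friedman–Stanley jump is proper on hyperarithmetic equivalence relations, and asked for a characterization of its fixed points. We give one, for equivalence relations of arbitrary complexity. We deduce that the jump is proper on every equivalence relation that is a Boolean combination of $\Sigma^1_1$ sets, with exactly two exceptions up to bireducibility: the universal $\Sigma^1_1$ relation and the universal $\Pi^1_1$ relation. Thus there are exactly two fixed points bounded-truth-table reducible to Kleene's $\mathcal O$. This is sharp: there is an infinite antichain of fixed points truth-table reducible to $\mathcal O$.

## 1. Introduction

All equivalence relations have domain $\omega$. We write $R\le E$ if there is a computable $f$ with $x\,R\,y\iff f(x)\,E\,f(y)$, and $\equiv$ for bireducibility. Using a computable pairing bijection, we also regard relations as subsets of $\omega$. Then $R\le E$ implies the many-one reducibility $R\le_m E$, but not conversely.

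An equivalence relation $E$ in a class $\Gamma$ is *universal* for $\Gamma$ if $R\le E$ for every equivalence relation $R\in\Gamma$. We reserve the word *complete* for $\le_m$.

The *computable Friedman–Stanley jump* of $E$ is defined by
$$i\;E^{+}\,j\iff W_i/E=W_j/E,\qquad\text{where }V/E=\{[x]_E:x\in V\}.$$
The definition in [3] uses ranges instead of domains and gives a bireducible relation. Always $E\le E^+$. We call $E$ a *fixed point* if $E^+\le E$. Otherwise $E<E^+$.

### Previous results

The main theorem of Clemens, Coskey and Krakoff [3] is that $E<E^+$ for hyperarithmetic $E$. They prove it by showing that every hyperarithmetic set is $m$-reducible to every fixed point. They also observe that universal $\Sigma^1_1$ and universal $\Pi^1_1$ relations are fixed points. One example is isomorphism of computable trees, which is universal $\Sigma^1_1$ by [5]. Their Question 4 asks for a characterization of the fixed points.

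The strongest later result we know is due to Andrews and San Mauro [2]. They show that every hyperarithmetic equivalence relation reduces to a transfinite iterate $\mathrm{Id}^{+a}$, $a\in\mathcal O$, and hence to every fixed point.

### New results

For $A\subseteq\omega$, put
$$A^{\exists}=\{e:W_e\cap A\ne\emptyset\},\qquad A^{\forall}=\{e:W_e\subseteq A\}.$$
Call $A$ *quantifier-closed* if $A^\exists\le_m A$ and $A^\forall\le_m A$. Let $R^A_e$ be the equivalence relation generated by
$$\{(x,y):\exists a\in A\ \ \langle x,y,a\rangle\in W_e\},$$
and define
$$\langle e,x\rangle\;U_A\;\langle e',y\rangle\iff e=e'\text{ and }x\,R^A_e\,y.$$

**Theorem A.** *For every equivalence relation $E$, the following are equivalent.*

1. *$E$ is a fixed point.*
2. *$E$ is quantifier-closed, and every equivalence relation $R\le_m E$ satisfies $R\le E$.*
3. *$E\equiv U_X$ for some set $X$ satisfying $X=X^\exists\oplus X^\forall$.*

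*Moreover, $E\mapsto\deg_m(E)$ induces an isomorphism from the fixed points modulo $\equiv$, ordered by $\le$, onto the $m$-degrees of quantifier-closed sets. Its inverse is induced by $A\mapsto U_A$.*

This answers Question 4 of [3]. It yields the following extension of the properness theorem.

**Theorem B.** *Let $E$ be an equivalence relation that is a finite Boolean combination of $\Sigma^1_1$ sets; equivalently, $E\le_{btt}\mathcal O$. Then $E<E^+$ if and only if $E$ is neither universal $\Sigma^1_1$ nor universal $\Pi^1_1$.*

In particular, a $\Sigma^1_1$ equivalence relation is universal exactly when it absorbs its jump, and the same holds for $\Pi^1_1$. This parallels the theorem of [1] that a c.e. equivalence relation is universal exactly when it absorbs its halting jump.

Theorem B goes beyond the criterion of [2] already for $\Sigma^1_1$ relations. For example, declare $\langle a,x\rangle$ and $\langle b,y\rangle$ equivalent when $a=b$ and either $a\notin\mathcal O$ or $x\;\mathrm{Id}^{+a}\,y$. This relation is $\Sigma^1_1$ and lies above every hyperarithmetic equivalence relation. All its classes are hyperarithmetic, so it is not universal, and Theorem B shows that it is not a fixed point.

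The hypothesis $E\le_{btt}\mathcal O$ cannot be weakened to $E\le_{tt}\mathcal O$.

**Theorem C.** *There are infinitely many pairwise incomparable fixed points $E\le_{tt}\mathcal O$.*

We also show that there are continuum many minimal fixed points (Corollary 10). The central step is Lemma 2, which turns many-one reductions into reductions of equivalence relations. Our proofs do not use the properness results of [2, 3].

### Background

Besides the recursion theorem and the usual closure properties of $\Pi^1_1$, we use the following standard facts; see [7].

* Every $\Pi^1_1$ set has the form $\{n:S_n\text{ has no infinite path}\}$ for uniformly computable nonempty trees $S_n\subseteq\omega^{<\omega}$. The hyperarithmetic sets are the $\Delta^1_1$ sets.
* $\mathcal O$ is $\Pi^1_1$-complete and is not $\Sigma^1_1$. Let $|a|$ be the ordinal denoted by $a\in\mathcal O$, and put $|a|=\infty$ for $a\notin\mathcal O$. The sets $\mathcal O_a=\{b\in\mathcal O:|b|<|a|\}$ are $\Pi^1_1$ uniformly in $a\in\omega$.
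* Every $\Pi^1_1$ relation on numbers can be uniformized by a partial function with $\Pi^1_1$ graph.
* A nonempty $\Sigma^1_1$ class of sets has a member in which $\mathcal O$ is not hyperarithmetic (Gandy). If the class has a nonhyperarithmetic member, it has cardinality $2^{\aleph_0}$ (Harrison).

## 2. From many-one reductions to computable reductions

Say that $E$ *has products* if for every total computable $s(x,n)$ there is a total computable $p$ such that
$$p(x)\,E\,p(y)\iff\forall n\ \ s(x,n)\,E\,s(y,n).$$

**Lemma 1.** *Every fixed point has infinitely many classes and has products.*

*Proof.* Let $f$ reduce $E^+$ to $E$. For a c.e. set $V$ given by an index $e$, write $\ulcorner V\urcorner=f(e)$. All indices below are chosen effectively. Then
$$\ulcorner V\urcorner\;E\;\ulcorner V'\urcorner\iff V/E=V'/E.\tag{1}$$

Put $c_0=\ulcorner\emptyset\urcorner$ and $c_{n+1}=\ulcorner\{c_n\}\urcorner$. By (1), $c_0$ is inequivalent to every $c_{n+1}$, and $c_{n+1}\,E\,c_{m+1}$ if and only if $c_n\,E\,c_m$. So the $c_n$ are pairwise inequivalent.

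Imitating Kuratowski's ordered pair, put
$$\pi(x,y)=\ulcorner\{\ulcorner\{x\}\urcorner,\ulcorner\{x,y\}\urcorner\}\urcorner.$$
By (1), $\pi(x,y)\,E\,\pi(x',y')$ holds exactly when
$$\{\{[x]\},\{[x],[y]\}\}=\{\{[x']\},\{[x'],[y']\}\},$$
that is, when $x\,E\,x'$ and $y\,E\,y'$. Given $s$, the function
$$p(x)=\ulcorner\{\pi(c_n,s(x,n)):n\in\omega\}\urcorner$$
is therefore as required. ∎

A *computable multigraph* is a pair of total computable functions $u,v$. We regard $k\in\omega$ as an edge joining $u(k)$ and $v(k)$. For $B\subseteq\omega$, let $\sim_B$ be the equivalence relation generated by $\{(u(k),v(k)):k\in B\}$.

**Lemma 2.** *Suppose that $E$ has products and at least two classes. For every computable multigraph and every $B\le_m E$, we have ${\sim_B}\le E^+$.*

*Proof.* Fix inequivalent $c_0,c_1$, and computable sequences $(a_k),(b_k)$ with
$$k\in B\iff a_k\,E\,b_k.$$
To each vertex $z$ and each finite set $F$ of edges, given by a canonical index, associate the sequence
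$$s_{z,F}(2n)=\begin{cases}c_1&n=z,\\ c_0&n\ne z,\end{cases}\qquad\quad s_{z,F}(2k+1)=\begin{cases}b_k&k\in F,\\ a_k&k\notin F.\end{cases}$$
Since $E$ has products, there is a computable $p$ such that
$$p(z,F)\;E\;p(z',F')\iff z=z'\text{ and }F\mathbin{\triangle}F'\subseteq B.\tag{2}$$
Define
$$V_x=\{p(z,F):z\in\omega,\ F\text{ finite},\ x\sim_F z\}.$$
Here $F$ ranges over all finite sets of edges, whether or not they lie in $B$. Thus $V_x$ is c.e. uniformly in $x$. It suffices to prove
$$x\sim_B y\iff V_x/E=V_y/E.$$

Suppose $x\sim_B y$, and choose a finite $D\subseteq B$ with $x\sim_D y$. If $x\sim_F z$, then $y\sim_{F\cup D}z$. So $p(z,F\cup D)\in V_y$, and this number is equivalent to $p(z,F)$ by (2). Hence $V_x/E\subseteq V_y/E$. The reverse inclusion follows by symmetry.

Conversely, suppose $V_x/E=V_y/E$. Since $p(x,\emptyset)\in V_x$, there are $z,F$ with $y\sim_F z$ and $p(x,\emptyset)\,E\,p(z,F)$. By (2), $z=x$ and $F\subseteq B$. Hence $x\sim_B y$. ∎

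**Proposition 3.** *If $E$ is a fixed point, then $E$ is quantifier-closed, and every equivalence relation $R\le_m E$ satisfies $R\le E$.*

*Proof.* By Lemmas 1 and 2, ${\sim_B}\le E^+\le E$ for every computable multigraph and every $B\le_m E$.

For the second assertion, let the edge $\langle x,y\rangle$ join $x$ and $y$, and take $B=R$. Then $\sim_B$ is $R$.

To reduce $E^\exists$ to $E$, let the edge $\langle e,m,t\rangle$ join $2e$ and $2e+1$, and put
$$B=\{\langle e,m,t\rangle:m\in W_{e,t}\text{ and }m\in E\}.$$
Then $B\le_m E$: output $m$ if $m\in W_{e,t}$, and a fixed inequivalent pair otherwise. Since $e\in E^\exists\iff 2e\sim_B 2e+1$, we obtain $E^\exists\le_m E$.

To reduce $E^\forall$ to $E$, define $s$ as follows. For $n=\langle x,y,t\rangle$, put $s(2e,n)=x$ and $s(2e+1,n)=y$ if $\langle x,y\rangle\in W_{e,t}$. Otherwise let both values be $0$. Take $p$ as in the definition of products. Then $e\in E^\forall\iff p(2e)\,E\,p(2e+1)$. ∎

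## 3. Proof of Theorem A

Write $\Gamma(A)$ for the class of relations $m$-reducible to $A$. It is closed under computable substitution.

**Lemma 4.** *Let $A$ be quantifier-closed.*

1. *$\omega\setminus A$ is quantifier-closed.*
2. *$\Gamma(A)$ contains all arithmetical relations and is closed under $\wedge$, $\vee$ and both number quantifiers.*
3. *$U_A\equiv_m A$, and $U_A$ is universal for $\Gamma(A)$.*
4. *Every equivalence relation universal for $\Gamma(A)$ is a fixed point.*

*Proof.* (1) We have $(\omega\setminus A)^\exists=\omega\setminus A^\forall$ and $(\omega\setminus A)^\forall=\omega\setminus A^\exists$.

(2) An index for $\emptyset$ lies in $A^\forall$ and not in $A^\exists$. So $A\neq\emptyset,\omega$, and $\Gamma(A)$ contains the computable relations. If $h$ reduces $B$ to $A$, choose a computable $k$ with $W_{k(n)}=\{h(n,m):m\in\omega\}$. Then
$$\exists m\,B(n,m)\iff k(n)\in A^\exists,\qquad \forall m\,B(n,m)\iff k(n)\in A^\forall.$$
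The same argument, applied to sets $\{h_0(n),h_1(n)\}$, handles $\vee$ and $\wedge$.

(3) The statement $x\,R_e^A\,y$ says that there is a finite sequence from $x$ to $y$ in which each consecutive pair, in some order, is a generating pair. Hence $U_A\in\Gamma(A)$ by (2).

If $h$ is an $m$-reduction of an equivalence relation $R$ to $A$, choose $e$ with $W_e=\{\langle x,y,h(x,y)\rangle:x,y\in\omega\}$. Then $R^A_e=R$, so $x\mapsto\langle e,x\rangle$ reduces $R$ to $U_A$.

Apply this to the relation whose only nonsingleton classes are $\{2n,2n+1\}$ for $n\in A$. It follows that $A\le_m U_A$.

(4) The relation $i\,E^+\,j$ is the conjunction of
$$\forall x\,\big(x\notin W_i\ \vee\ \exists y\,(y\in W_j\wedge x\,E\,y)\big)$$
and the same formula with $i,j$ exchanged. By (2), $E\in\Gamma(A)$ implies $E^+\in\Gamma(A)$. So $E^+\le E$ if $E$ is universal. ∎

We use the recursion theorem in the following form:

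> $(\ast)$ If $B(r,n)$ is in $\Gamma(A)$, there is an $r$ such that $\varphi_r$ is total and $\varphi_r(n)\in A\iff B(r,n)$ for all $n$.

To see this, let $h$ reduce $B$ to $A$, and choose $r$ with $\varphi_r(n)=h(r,n)$ for all $n$.

If $A$ is quantifier-closed, the relation "$\varphi_r(n)$ is defined and belongs to $A$" is in $\Gamma(A)$. So $(\ast)$ lets us specify when $d(n)\in A$, for a total computable function $d$ being defined, by any arithmetical formula that refers to $d$ and in which $A$ occurs positively. This is a version of Aczel's diagonal construction of fixed points of positive operators; see [4].

**Lemma 5.** *Every quantifier-closed $A$ is $m$-equivalent to a set $X$ with $X=X^\exists\oplus X^\forall$.*

*Proof.* By the recursion theorem with parameters, there is a computable $k$ such that $\varphi_{k(i)}$ has domain $\{2k(i)\}$ and takes the value $i$ there. This $k$ is injective. Passing to a subsequence, we obtain a computable increasing sequence $(e_i)$ with $W_{e_i}=\{2e_i\}$.

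By $(\ast)$, there is a total computable $d$ such that
$$\begin{aligned}
d(2e_i)\in A&\iff i\in A,\\
d(2e)\in A&\iff \exists m\in W_e\ \ d(m)\in A\qquad\text{for }e\notin\{e_i:i\in\omega\},\\
d(2e+1)\in A&\iff \forall m\in W_e\ \ d(m)\in A.
\end{aligned}$$
Let $X=d^{-1}(A)$. Then $X\le_m A$, and the first line gives $A\le_m X$. The other two lines verify $X=X^\exists\oplus X^\forall$ at every argument other than the $2e_i$. At $2e_i$ the equation holds automatically, because $W_{e_i}=\{2e_i\}$. ∎

**Proof of Theorem A.** The implication (1)⇒(2) is Proposition 3.

Every solution of $X=X^\exists\oplus X^\forall$ is quantifier-closed. Assuming (2), choose such an $X\equiv_m E$ by Lemma 5. Lemma 4(3) gives $E\le U_X$ and $U_X\le_m E$. By (2), $U_X\le E$. This proves (3).

If (3) holds, then $E$ is universal for $\Gamma(X)$, so (1) follows from Lemma 4(4).

Finally, Proposition 3 shows that $\le$ and $\le_m$ agree on fixed points, and that fixed points are quantifier-closed. By Lemma 4, every quantifier-closed $A$ is $m$-equivalent to the fixed point $U_A$. This gives the stated isomorphism. ∎

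## 4. Proof of Theorem B

The next argument combines the usual comparison of trees with self-reference of the kind used in Myhill's theorem on creative sets.

**Lemma 6.** *Let $A$ be quantifier-closed, and let $P\subseteq\omega$ and $Q\subseteq\omega^2$ be $\Pi^1_1$. There is a total computable $g$ such that, for all $n$:*

1. *if $g(n)\in A$ and $n\notin P$, then $\neg Q(n,g(n))$;*
2. *if $g(n)\notin A$ and $\neg Q(n,g(n))$, then $n\notin P$.*

*Proof.* Choose uniformly computable nonempty trees $S_n$ and $T_{n,a}$ such that $S_n$ has an infinite path exactly when $n\notin P$, and $T_{n,a}$ has one exactly when $\neg Q(n,a)$.

By $(\ast)$, there is a total computable $q$ such that, for all $n$ and all $\sigma,\tau\in\omega^{<\omega}$,
$$q(n,\sigma,\tau)\in A\iff\forall i\,\Big[\sigma i\in S_n\to\exists j\,\big(\tau j\in T_{n,q(n,\emptyset,\emptyset)}\wedge q(n,\sigma i,\tau j)\in A\big)\Big].\tag{3}$$
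Put $g(n)=q(n,\emptyset,\emptyset)$.

For (1), let $\xi$ be a path through $S_n$. Starting from $q(n,\emptyset,\emptyset)\in A$, use (3) repeatedly to choose $\eta(0),\eta(1),\dots$ so that, for all $k$,
$$\eta{\restriction}k\in T_{n,g(n)}\quad\text{and}\quad q(n,\xi{\restriction}k,\eta{\restriction}k)\in A.$$
Then $\eta$ witnesses $\neg Q(n,g(n))$.

For (2), let $\eta$ be a path through $T_{n,g(n)}$. If $q(n,\sigma,\eta{\restriction}k)\notin A$, the failure of the right side of (3) gives an $i$ with
$$\sigma i\in S_n\quad\text{and}\quad q(n,\sigma i,\eta{\restriction}(k+1))\notin A.$$
Starting from $q(n,\emptyset,\emptyset)\notin A$, we obtain a path through $S_n$. So $n\notin P$. ∎

**Proposition 7.** *Let $A$ be quantifier-closed. Every hyperarithmetic set is $m$-reducible to $A$. If $A$ is $\Pi^1_1$, it is $\Pi^1_1$-complete. If $A$ is $\Sigma^1_1$, it is $\Sigma^1_1$-complete.*

*Proof.* If $P$ is hyperarithmetic, apply Lemma 6 with $Q(n,a)\iff n\notin P$. If $A$ and $P$ are $\Pi^1_1$, apply it with $Q(n,a)\iff a\in A$. In both cases, clause (1) gives $g(n)\in A\Rightarrow n\in P$, and clause (2) gives $g(n)\notin A\Rightarrow n\notin P$. Thus $P\le_m A$.

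The $\Sigma^1_1$ case follows by taking complements, using Lemma 4(1). ∎

Together with Proposition 3, the first assertion recovers the theorems of [2, 3] that fixed points bound all hyperarithmetic sets and equivalence relations.

The next proof adapts Kadin's easy/hard argument from complexity theory; compare the treatment of AND and OR functions by Chang and Kadin [6].

**Lemma 8.** *If $A$ is quantifier-closed and is a finite Boolean combination of $\Pi^1_1$ sets, then $A$ is $\Pi^1_1$ or $\Sigma^1_1$.*

*Proof.* Let $D_n$ be the class of sets
$$C_1\mathbin{\triangle}\cdots\mathbin{\triangle}C_n,\qquad\text{where }C_1\supseteq\dots\supseteq C_n\text{ are }\Pi^1_1,$$
with $D_0=\{\emptyset\}$. Each $D_n$ is closed downward under $\le_m$.

Every Boolean combination of $\Pi^1_1$ sets belongs to some $D_n$. Indeed, writing the Boolean function as a polynomial over $\mathbb F_2$ expresses the set as $P_1\mathbin{\triangle}\cdots\mathbin{\triangle}P_n$ with each $P_i$ in $\Pi^1_1$. Now let $C_k$ consist of the numbers belonging to at least $k$ of the $P_i$.

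Take the least $n$ with $A\in D_n$. Since $A\ne\emptyset$, we have $n\ge1$. Define
$$(B,H)=\begin{cases}\big(\{(x,y):x\in A\wedge y\in A\},\ A\big)&\text{if $n$ is odd},\\[2pt] \big(\{(x,y):x\in A\vee y\in A\},\ \omega\setminus A\big)&\text{if $n$ is even}.\end{cases}$$
In either case, the section $B_x=\{y:(x,y)\in B\}$ equals $A$ for every $x\in H$.

By Lemma 4(2), $B\le_m A$. So $B=C_1\mathbin{\triangle}\cdots\mathbin{\triangle}C_n$ for decreasing $\Pi^1_1$ sets $C_k\subseteq\omega^2$. If $n$ is odd, then $C_n\subseteq B$. If $n$ is even, then $C_n\cap B=\emptyset$. In either case the $\Pi^1_1$ set
$$P=\{x:\exists y\ (x,y)\in C_n\}$$
is contained in $H$.

Suppose $x\in H\setminus P$. Then $(C_n)_x=\emptyset$, so
$$A=B_x=(C_1)_x\mathbin{\triangle}\cdots\mathbin{\triangle}(C_{n-1})_x\in D_{n-1},$$
contrary to the choice of $n$. Hence $H=P$, and either $A$ or its complement is $\Pi^1_1$. ∎

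**Proof of Theorem B.** Suppose $E$ is a fixed point and a Boolean combination of $\Sigma^1_1$ sets. By Proposition 3, $E$ is quantifier-closed. By Lemma 8 and Proposition 7, $\Gamma(E)$ is exactly $\Sigma^1_1$ or exactly $\Pi^1_1$. By Proposition 3 again, $E$ is universal for $\Gamma(E)$.

The converse was observed in [3]. It also follows from Lemma 4(4), applied to the quantifier-closed sets $\mathcal O$ and $\omega\setminus\mathcal O$. ∎

## 5. Proof of Theorem C

For $Z\subseteq\omega$, let $I(Z)$ be the least fixed point of the monotone operator
$$\Phi_Z(X)=Z\oplus(X^\exists\oplus X^\forall).$$
Then $I(Z)$ is quantifier-closed and $Z\le_m I(Z)$. We also have
$$m\in I(Z)\iff\forall X\,\big(\Phi_Z(X)\subseteq X\to m\in X\big).$$
This shows that $I$ is monotone. If $Z$ is $\Pi^1_1$, the condition $\Phi_Z(X)\subseteq X$ is $\Sigma^1_1$. So $I(Z)$ is then $\Pi^1_1$, uniformly in a $\Pi^1_1$ index for $Z$.

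We need the following instance of $\Pi^1_1$ reflection.

**Lemma 9.** *There is a partial function $\theta$ with $\Pi^1_1$ graph and the following property. If $a\in\mathcal O$, $F$ is finite and $m\in I(\mathcal O\setminus F)$, then $b=\theta(a,m,F)$ is defined and*
$$b\in\mathcal O,\qquad a\in\mathcal O_b,\qquad m\in I(\mathcal O_b\setminus F).\tag{4}$$

*Proof.* Condition (4) is $\Pi^1_1$ in $(a,m,F,b)$. By uniformization, it suffices to show that a suitable $b$ exists.

The set $C=\{b:m\in I(\mathcal O_b\setminus F)\}$ is $\Pi^1_1$. It contains $\omega\setminus\mathcal O$, since $\mathcal O_b=\mathcal O$ for $b\notin\mathcal O$. As $\omega\setminus\mathcal O$ is not $\Pi^1_1$, there is some $b_0\in C\cap\mathcal O$. By monotonicity, any $b\in\mathcal O$ with $|b|>\max(|a|,|b_0|)$ satisfies (4). ∎

We construct sets $Z_k\subseteq\mathcal O$ such that $Z_i\not\le_m I(Z_j)$ for $i\ne j$, and $I(Z_j)\le_{tt}\mathcal O$ for all $j$.

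**Construction.** Fix a computable list of all triples $(i,j,e)$ with $i\ne j$. The *state* before step $s$ consists of a notation $a_s\in\mathcal O$ and finite sets $F_{k,s}$, all but finitely many of which are empty. Start with $a_0=1$ and all $F_{k,0}=\emptyset$.

At step $s$, let $(i,j,e)$ be the $s$th triple, and ask:

> Is $\varphi_e(a_s)$ defined and in $I(\mathcal O\setminus F_{j,s})$?

* If yes, put $F_{i,s+1}=F_{i,s}\cup\{a_s\}$ and $a_{s+1}=\theta(a_s,\varphi_e(a_s),F_{j,s})$.
* If no, put $a_{s+1}=2^{a_s}$.

All sets not explicitly changed keep their values. The ordinals $|a_s|$ are strictly increasing. Finally, let
$$Z_k=\mathcal O\setminus\bigcup_sF_{k,s}.$$

**Incomparability.** Let $\alpha(s)=1$ if the answer at step $s$ is yes, and $\alpha(s)=0$ otherwise. For the $s$th triple $(i,j,e)$, we claim that
$$a_s\notin Z_i\iff\alpha(s)=1\iff\varphi_e(a_s)\text{ is defined and in }I(Z_j).\tag{5}$$

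The first equivalence holds because the $a_t$ are distinct elements of $\mathcal O$.

For the second, suppose first that $\alpha(s)=0$. Since $Z_j\subseteq\mathcal O\setminus F_{j,s}$, the right side fails by monotonicity.

Now suppose $\alpha(s)=1$. As $i\ne j$, we have $F_{j,s+1}=F_{j,s}$. Any number added later is some $a_t$ with $t\ge s+1$, and so lies outside $\mathcal O_{a_{s+1}}$. Therefore
$$\mathcal O_{a_{s+1}}\setminus F_{j,s}\subseteq Z_j.$$
By (4) and monotonicity, $\varphi_e(a_s)\in I(Z_j)$. This proves (5).

By (5), no $\varphi_e$ is an $m$-reduction of $Z_i$ to $I(Z_j)$. Since $Z_i\le_m I(Z_i)$, the sets $I(Z_k)$ are pairwise $m$-incomparable.

**Complexity.** For $\sigma\in2^{<\omega}$, a *$\sigma$-run* is a sequence of $|\sigma|+1$ states obtained by following the construction with the answer at each step $t$ dictated by $\sigma(t)$. We require all values of $\varphi_e$ and $\theta$ used in the run to be defined. There is at most one $\sigma$-run. Since $\theta$ has $\Pi^1_1$ graph, the relation "$r$ codes a $\sigma$-run" is $\Pi^1_1$.

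Let $Y$ be the set of $\sigma$ for which there is a $\sigma$-run such that the question of step $|\sigma|$, asked of its last state, has true answer yes. Then $Y$ is $\Pi^1_1$, and
$$\alpha(s)=1\iff\alpha{\restriction}s\in Y.$$
So $\alpha(s)$ is a Boolean function, computable from $s$, of the finitely many bits $Y(\sigma)$ with $|\sigma|\le s$. Hence $\alpha\le_{tt}Y\le_m\mathcal O$.

Given $j$ and $m$, compute an index $e$ for the constant function with value $m$, and find a step $s$ that handles $(j+1,j,e)$. By (5),
$$m\in I(Z_j)\iff\alpha(s)=1.$$
Thus $I(Z_j)\le_{tt}\mathcal O$.

By Lemma 4, $E_j=U_{I(Z_j)}$ is a fixed point and $E_j\equiv_m I(Z_j)$. The $E_j$ are therefore pairwise incomparable and truth-table reducible to $\mathcal O$. This proves Theorem C. ∎

## 6. The order of the fixed points

Let $\mathbf F$ be the partial order of fixed points modulo bireducibility.

**Corollary 10.**

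1. *$\mathbf F$ has an automorphism of order two that sends every element to an incomparable element. It exchanges the universal $\Sigma^1_1$ and universal $\Pi^1_1$ degrees.*
2. *Both universal degrees are minimal in $\mathbf F$, and $\mathbf F$ has $2^{\aleph_0}$ minimal elements.*
3. *There is a minimal fixed point in which $\mathcal O$ is not hyperarithmetic. In particular, a fixed point need not be $\Sigma^1_1$-hard or $\Pi^1_1$-hard.*

*Proof.* By Theorem A, we may work with $m$-degrees of quantifier-closed sets.

(1) Complementation induces an automorphism by Lemma 4(1). Suppose $A$ is quantifier-closed and $\omega\setminus A\le_m A$. Then "$\varphi_r(n)$ is defined and not in $A$" belongs to $\Gamma(A)$. By $(\ast)$, some total $\varphi_r$ satisfies $\varphi_r(n)\in A\iff\varphi_r(n)\notin A$, a contradiction. So $A$ and its complement are incomparable.

(2) and (3). Proposition 7 shows that $\mathcal O$ and its complement are minimal among quantifier-closed sets. Let $\mathcal M$ be the class of all minimal quantifier-closed sets. Thus $A\in\mathcal M$ means that $A$ is quantifier-closed and that, for all $e$, if $\varphi_e$ is total and $\varphi_e^{-1}(A)$ is quantifier-closed, then $A\le_m\varphi_e^{-1}(A)$.

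The class $\mathcal M$ is therefore arithmetical and nonempty. It has no hyperarithmetic member $A$, since Proposition 7 would then give $A'\le_m A$. By Harrison's theorem, $\mathcal M$ has cardinality $2^{\aleph_0}$. Each $m$-degree is countable, so (2) follows. Gandy's basis theorem applied to $\mathcal M$ gives (3). ∎
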